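\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sI}{\mathcal I}
\newcommand{\sL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ft}{\mathfrak t}
\newcommand{\QQ}{\mathbb Q}
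\newcommand{\cs}{\mathrm{cs}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Optimal functorial flatification]{Functorial flatification with the optimal number of blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A morphism of finite type to a noetherian scheme of dimension $d\geq 2$ can be
flatified by at most $d-1$ blow-ups whose centers commute with flat base
change. No algorithm compatible with open immersions does better, even for
projective birational morphisms to affine space. In characteristic zero we
also prove functorial \'etalification and a functorial reduced fiber theorem
for proper morphisms to singular bases.
\end{abstract}

\maketitle

\section*{Introduction}

Raynaud and Gruson showed that a morphism $f\colon X\to S$ of finite type
between noetherian schemes becomes flat after blowing up $S$ and taking the
strict transform \cite[Thm.~5.2.2]{RG}. One blow-up suffices, but its center is
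not canonical. For proper $f$, Rydh \cite[Thm.~A]{Ryd25} constructed a
\emph{sequence} of blow-ups that commutes with flat base change, and McQuillan
\cite{McQ} one that commutes with smooth base change. Both build on work of
Hironaka \cite{Hir}. Neither theorem bounds the length of the sequence.

One would like to have both features at once, that is, a single canonical
center. We show that this is possible up to dimension two and impossible from
dimension three on, and we find the exact number of blow-ups that
functoriality requires. Properness is not needed.

\begin{theoremalpha}\label{T:A}
Let $f\colon X\to S$ be a morphism of finite type between noetherian schemes
and let $U$ be the largest open subset of $S$ over which $f$ is flat. Put
$d=\dim S$ and $e=\dim(S\sm U)$. There is a finite sequence of at most
\[
\min\bigl\{\,e+1,\ \max\{d-1,1\}\,\bigr\}
\]
blow-ups of $S$, with centers lying over $S\sm U$, after which the strict
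transform of $f$ is flat. Every center commutes with base change along flat
morphisms of noetherian schemes.
\end{theoremalpha}

Theorem~\ref{T:main} is a more precise version, for coherent sheaves and
algebraic stacks. Both bounds are attained, under a much weaker form of
functoriality.

\begin{theoremalpha}\label{T:B}
Let $k$ be a field and let $0\leq e\leq d-2$. Consider projective birational
morphisms $X\to S$ with $X$ integral and $S$ open in $\mathbb A^d_k$. Suppose
that a rule assigns to each of them a flatifying sequence of blow-ups with
nowhere dense centers, functorially for open immersions. Then there is such a
morphism $X\to\mathbb A^d_k$, an isomorphism outside a linear subspace of
dimension $e$, whose sequence contains at least $e+1$ blow-ups that are not
isomorphisms. In particular, some $X$ needs $d-1$ blow-ups.
\end{theoremalpha}

Rydh also proved functorial \'etalification for a base that is smooth over a
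field of characteristic zero \cite[Thm.~C]{Ryd25}, and asked whether smoothness
can be dropped. It can, and the result is then functorial for flat morphisms.

\begin{theoremalpha}\label{T:C}
Let $S$ be a noetherian algebraic stack over $\QQ$, let $f\colon X\to S$ be
proper with finite diagonal, and let $U$ be the largest open substack of $S$
over which $f$ is \'etale. There are sequences of Kummer blow-ups
$\widetilde S\to S$ and $\widetilde X\to X$, with centers lying over $S\sm U$,
such that $f$ lifts to an \'etale morphism $\widetilde X\to\widetilde S$. Both
sequences are functorial for flat morphisms $S'\to S$ of noetherian stacks.
\end{theoremalpha}

\subsection*{Applications}
In dimension $d\geq2$, modifications are dominated and rational maps are
resolved by $d-1$ functorial blow-ups (Corollary~\ref{C:dominate}). For proper
morphisms in characteristic zero, Kummer blow-ups of the base and a finite
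modification of the source functorially achieve flatness \emph{with reduced
fibers} (Theorem~\ref{T:reduced}).

\subsection*{On the proofs}
Theorem~\ref{T:A} is proved in three steps.
\begin{enumerate}[(i)]
\item We first need some functorial flatification, of any length. We follow
\cite[\S\S1.4--1.6]{Ryd25}, from which we take the use of free presentations,
the proof that the fibers shrink, and the termination argument. The universal
flattening used there need not be representable when $f$ is not proper. We
replace it with a constructible \'etale sheaf whose sections are ideals.
\item Composing a sequence into one blow-up involves a choice of exponents. The
least exponents that work are constant on a dense open subset of the bad
locus. This gives one canonical blow-up that succeeds at all generic points of
that locus. The resulting induction on codimension resembles the one in
\cite{Tem12}.
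\item The conductor of a Stein factorization lets the first blow-up treat
codimensions $0$, $1$ and $2$ together.
\end{enumerate}

For Theorem~\ref{T:B}, the center of a blow-up fixes the degree of an
exceptional curve, and hence bounds the number of components into which that
curve can break. We force it to break into more.

For Theorem~\ref{T:C} we blow up the locus where the stabilizers are largest,
as is done in \cite{Ber,BR,ER} for other purposes, and record the exceptional
divisor on a root stack. Non-functorial \'etalification is due to Rydh
\cite{Ryd11}, and the last step of our proof is taken from \cite[\S2]{Ryd25}.

\subsection*{Remarks}

\subsubsection*{Smooth centers}
Our centers are in general singular, unlike those of
\cite[Thms.~B and~C]{Ryd25}. This is unavoidable in Theorem~\ref{T:A}, since
the ideal $(x,y^n)$ on a plane becomes invertible only after $n$ blow-ups of
reduced points.

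\subsubsection*{Flat base change and noetherian bases}
Theorem~\ref{T:A} fails for base change along birational morphisms of smooth
varieties. It also fails over non-noetherian schemes, even if a quasi-compact
$U$ is prescribed (Example~\ref{E:limits}); the obstruction in
\cite[Ex.~1.3]{Ryd25} is instead that $U$ is not quasi-compact. Our examples
are not proper. We do not settle the corresponding questions for proper
morphisms, and we do not treat wild ramification.

\section{Flatification by few blow-ups}

Stacks are algebraic and, unless stated otherwise, noetherian. If $U\subseteq S$
is open, we also write $U$ for its inverse image in an $S$-stack. A blow-up is
\emph{$U$-admissible} if its center does not meet $U$. A
\emph{$U$-modification} is a proper representable morphism that is an
isomorphism over $U$. The \emph{strict transform} of a sheaf along a sequence of
blow-ups is its pull-back modulo the sections supported over the exceptional
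divisors. A sequence of blow-ups is \emph{functorial} for $S'\to S$ if its
pull-back agrees with the sequence of the pulled-back data once empty centers
are deleted. Without qualification, this refers to all flat $S'\to S$.

We use the following standard facts.
\begin{enumerate}[(F1)]
\item If a product of ideals is invertible, then so is each factor.
\item Flat base change commutes with blow-ups, schematic closures, direct
images of quasi-coherent sheaves and annihilators of coherent sheaves. It also
commutes with closures of constructible sets. Hence it commutes with forming
the largest open subset of $S$ over which a coherent sheaf is flat, or over
which a morphism of finite type is \'etale or an isomorphism.
\item Let $J$ be the ideal of the schematic closure of $U$. Then $\Ann J$ is
trivial on $U$, and $U$ is schematically dense in the blow-up of any ideal
contained in $\Ann J$. In particular, schematic density survives blow-ups.
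\item If $U$ is schematically dense in $S$, then a flat $U$-modification
$T\to S$ is an isomorphism. Indeed, $U$ is schematically dense in
$T\times_ST$, so $T\to S$ is a proper monomorphism, hence a closed immersion,
and its image contains $U$.
\end{enumerate}

\begin{theorem}\label{T:main}
Let $f\colon X\to S$ be a morphism of finite type between noetherian stacks,
let $\sF$ be a coherent $\sO_X$-module, and let $U$ be the largest open
substack of $S$ over which $\sF$ is flat. There are blow-ups
$S_i=\Bl_{\fa_i}S_{i-1}$ for $i\geq1$, with $S_0=S$, and closed subsets
$S\sm U=Z_1\supseteq Z_2\supseteq\cdots$ of $S$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item $V(\fa_i)$ lies over $Z_i$, and $Z_{i+1}$ is nowhere dense in $Z_i$.
\item If $S$ is a scheme and $i\geq2$, then $\dim\sO_{S,s}\geq i+1$ for all
$s\in Z_i$.
\item Over $S\sm Z_{i+1}$, the strict transform of $\sF$ along $S_i\to S$ is
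$S_i$-flat.
\item The $\fa_i$ and $Z_i$ commute with flat base change. They do not change if
$\sF$ is pulled back along a smooth surjection $X'\to X$ of finite type.
\end{enumerate}
\end{theorem}

By (i), $Z_i$ is empty for large $i$. For a scheme, (i) and (ii) show that
$Z_i$ is empty if $i>e+1$ or $i\geq\max\{d,2\}$. Thus Theorem~\ref{T:A} is the
case $\sF=\sO_X$.

Until the last paragraph of this section, $X$ and $S$ are schemes.

\subsection{The sheaf of flattening ideals}
Let $\bar s$ be a geometric point of $S$, with strict local ring $A$. We write
$X_{\bar s}$ and $\sF_{\bar s}$ for the fibers over the residue field of $A$.
The \emph{germ} at $\bar s$ of an ideal is its extension to $A$. Let
$Y\subseteq X_{\bar s}$ be open. A proper ideal $I_Y\subset A$ is the
\emph{flattening ideal} of $Y$ if, for every local homomorphism from $A$ to an
artinian local ring $A'$,
\[
\sF_{A'}\text{ is $A'$-flat at all points above }Y\iff I_YA'=0
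\]
(compare \cite[Thm.~4.1.2]{RG}). It is unique by Krull's intersection theorem.
By the local criterion of flatness, $I_Y=0$ if and only if $\sF_A$ is $A$-flat
at the points of $Y$.

A \emph{chart} consists of \'etale morphisms $Q=\Spec R\to S$ and
$V\to X\times_SQ$ with $V$ affine, and a surjection
$\beta\colon L\to M=\Gamma(V,\sF)$ from a projective $R$-module. Let
$I_\beta\subseteq R$ be generated by the elements $\lambda(g)$, where
$g\in\ker\beta$ and $\lambda\colon L\to R$ is linear. As $L$ is projective,
$\ker\beta\subseteq I_\beta L$, and for any $R$-algebra $R'$ the map
$\beta\otimes R'$ is bijective if and only if $I_\beta R'=0$.

\begin{lemma}\label{L:charts}
Let $\bar q$ be a geometric point of $Q$ at which $I_\beta$ vanishes. Then the
germ of $I_\beta$ at $\bar q$ is the flattening ideal of the image of
$V_{\bar q}\to X_{\bar q}$. Every open $Y\subseteq X_{\bar s}$ arises in this way
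from a chart. In particular, $I_Y$ exists.
\end{lemma}

\begin{proof}
Let $A'$ be as above. If $\beta\otimes A'$ is bijective, then $M\otimes A'$ is
flat. Conversely, suppose that $M\otimes A'$ is flat. Since
$\beta\otimes\kappa(q)$ is bijective, the kernel of $\beta\otimes A'$ vanishes
modulo the maximal ideal of $A'$. That ideal is nilpotent, so the kernel is
zero. This proves the first claim.

Given $Y$, choose an \'etale neighborhood $(Q,q)$ of $\bar s$ and an open subset
$X^\circ\subseteq X\times_SQ$ with geometric fiber $Y$. Let $x\in X^\circ_q$.
The d\'evissage theorem \cite[Prop.~1.2.3]{RG} gives, after refining $(Q,q)$,
an affine \'etale neighborhood $V\to X^\circ$ of $x$ and exact sequences
\[
L_i\xrightarrow{\alpha_i}M_{i-1}\to M_i\to0\qquad(1\leq i\leq r),
\]
with $M_0=\Gamma(V,\sF)$ and $M_r=0$. Here $\alpha_i$ is a map of finite modules
over a smooth $R$-algebra with geometrically integral fibers, $L_i$ is free
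over this algebra, and $\alpha_i\otimes\kappa(q)$ is bijective at the generic
point. So $\alpha_i\otimes\kappa(q)$ is injective. Each $L_i$ is projective
over $R$ \cite[Prop.~3.3.1]{RG}. Lifting the $\alpha_i$ to $M_0$ therefore
gives a surjection $\beta\colon\bigoplus L_i\to M_0$ with
$\beta\otimes\kappa(q)$ bijective. Finitely many such $V$ cover $Y$. Pass to a
common $Q$ and take their disjoint union.
\end{proof}

\begin{lemma}\label{L:ass}
\begin{enumerate}[\upshape(a)]
\item $I_Y$ only depends on the set of associated points of $\sF_{\bar s}$ that
lie in $Y$.
\item Let $S'\to S$ be any morphism of noetherian schemes and let $\bar s'$ lie
over $\bar s$. The flattening ideals of $\sF_{S'}$ at $\bar s'$ are exactly the
extensions of those of $\sF$ at $\bar s$.
\item The set of flattening ideals at $\bar s$ does not change under pull-back
along a smooth surjection $X'\to X$ of finite type.
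\end{enumerate}
\end{lemma}

\begin{proof}
The residue field $k$ of $A$ is separably closed. So for any extension $k'/k$
the open map $X_{k'}\to X_k$ has irreducible fibers. The associated points of
$\sF_{k'}$ are the generic points of the fibers over those of $\sF_k$
\cite[4.2.7]{EGA}.

Let $k'$ be the residue field of $A'$. The sheaf $\sF_{A'}$ fails to be flat
exactly on the support of the kernel of
$\gr(A')\otimes_{k'}\sF_{k'}\to\gr(\sF_{A'})$. This kernel is a subsheaf of a
finite sum of copies of $\sF_{k'}$. So flatness on an open set can be tested at
the associated points of $\sF_{k'}$, which proves (a).

An open subset of $X_{\bar s'}$ contains the same associated points as the
inverse image of its image $Y\subseteq X_{\bar s}$. The flattening ideal of this
inverse image is the extension of $I_Y$ by definition. This proves (b). For
(c), an open subset of $X'_{\bar s}$ has the same flattening ideal as its image
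in $X_{\bar s}$.
\end{proof}

Let $\Sigma_{\bar s}$ be the set consisting of the flattening ideals at $\bar s$
and the unit ideal. It is finite by Lemma~\ref{L:ass}(a), and equals
$\{(0),(1)\}$ over $U$. For $Q\to S$ \'etale, let $\Sigma(Q)$ be the set of
coherent ideals of $\sO_Q$ all of whose germs lie in these sets. By
Lemma~\ref{L:charts}, $\Sigma$ is an \'etale sheaf with stalks
$\Sigma_{\bar s}$. It commutes with flat base change, by Lemma~\ref{L:ass}(b)
and because a faithfully flat extension keeps distinct ideals distinct.

\begin{lemma}\label{L:constructible}
For $C\subseteq S$ closed, let $C^\circ$ be the largest open subset of $C$ on
which $\Sigma|_C$ is locally constant. Then $C^\circ$ is dense in $C$ and
commutes with flat base change.
\end{lemma}

\begin{proof}
Let $\bar s$ be a geometric generic point of $C$. Choose an \'etale neighborhood
$(Q,q)$ such that $Q_C=Q\times_SC$ is irreducible with generic point $q$, and
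such that the associated points $\xi_1,\dots,\xi_n$ of $\sF_q$ have
geometrically irreducible closures in $X_q$. After refining $Q$, for each subset
$B\subseteq\{\xi_j\}$ that is stable under generization there is a chart
$(V_B,\beta_B)$ over $Q$ such that $I_{\beta_B}$ vanishes at $q$ and the image of
$V_B$ meets $\{\xi_j\}$ exactly in $B$.

Let $W_j$ be the closure of $\xi_j$ in $X\times_SQ$. After shrinking $Q$, the
following hold at every geometric point $\bar u$ of $Q_C$. The fibers
$W_{j,\bar u}$ are irreducible, and their generic points are the associated
points of $\sF_{\bar u}$ \cite[9.7.7, 9.8.3]{EGA}. The image of $V_B$ meets
$W_{j,\bar u}$ if and only if $\xi_j\in B$.

For an open $Y\subseteq X_{\bar u}$, the set
$B=\{\xi_j:Y\cap W_{j,\bar u}\neq\emptyset\}$ is stable under generization, and
$I_Y$ is the germ of $I_{\beta_B}$ by Lemma~\ref{L:ass}(a). So the $I_{\beta_B}$
and $(1)$ exhaust $\Sigma_{\bar u}$. Two coherent ideals have equal germs exactly
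on an open set. After shrinking $Q$ once more, $\Sigma$ is thus constant on
$Q_C$. Hence $C^\circ$ is dense, and $\Sigma$ is constructible.

By constructibility, $s\in C^\circ$ if and only if
$\Sigma_{\bar s}\to\Sigma_{\bar u}$ is bijective for every geometric point
$\bar u$ of the strict localization of $C$ at $\bar s$. This condition is
preserved and reflected by flat base change, because flat local homomorphisms
are surjective on spectra.
\end{proof}

\subsection{Resolving the flattening ideals}
A locally free ideal is locally either zero or invertible, and it stays so on
any blow-up. For a coherent ideal $K$ on a noetherian scheme $P$, put
\[
c(K)=\Ann K+\operatorname{im}(K^\vee\otimes K\to\sO_P).
\]
This ideal commutes with flat base change and is trivial where $K$ is locally
free.

\begin{lemma}\label{L:c}
If $c(K)$ becomes invertible on a blow-up $P'\to P$, then $K\sO_{P'}$ is locally
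free.
\end{lemma}

\begin{proof}
Locally, $c(K)\sO_{P'}$ is generated by a section of $\Ann K$, or by some
$\lambda(x)$ with $x\in K$ and $\lambda\in K^\vee$. In the first case
$K\sO_{P'}$ is killed by a non-zero divisor, so it is zero. In the second, the
relation $\lambda(x)y=\lambda(y)x$ for $y\in K$ shows that $x$ generates
$K\sO_{P'}$. Off the exceptional divisor and off $V(\lambda(x))$, the section
$x$ is a non-zero divisor, since $ax=0$ implies $a\lambda(x)=0$ on $P$. That
open set is schematically dense, so $x$ is a non-zero divisor.
\end{proof}

\begin{proposition}\label{P:resolve}
There is a functorial sequence of $U$-admissible blow-ups $P\to S$ such that
every flattening ideal of $\sF_P$ is zero or invertible.
\end{proposition}

\begin{proof}
Put $C_0=S\sm U$ and $C_{i+1}=C_i\sm C_i^\circ$. These closed sets are eventually
empty. Starting from $P_0=S$, we construct $P_i\to S$ such that the local
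sections of $\Sigma$ over $S\sm C_i$ generate locally free ideals on $P_i$.

\'Etale-locally on $S\sm C_{i+1}$, there are sections $I_1,\dots,I_m$ of $\Sigma$
whose germs list $\Sigma_{\bar s}$ without repetition for every $\bar s$ in
$C_i$. The ideal $\prod_jc(I_j\sO_{P_i})$ is trivial away from $C_i$. Along the
fiber over a point $\bar s$ of $C_i$ it only depends on $\Sigma_{\bar s}$. It
therefore descends to the part of $P_i$ above $S\sm C_{i+1}$. Let $P_{i+1}$ be
the blow-up of $P_i$ in the schematic closure of the subscheme it defines. By
(F1) and Lemma~\ref{L:c}, $P_{i+1}$ has the required property.

The last $P_i$ works by Lemma~\ref{L:ass}(b). Each center commutes with flat
base change by Lemma~\ref{L:constructible} and (F2).
\end{proof}

\subsection{A flatification of uncontrolled length}

\begin{proposition}\label{P:long}
There is a functorial sequence of $U$-admissible blow-ups $T\to S$ such that $U$
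is schematically dense in $T$, and $\sF_T$ modulo its sections supported outside
$U$ is $T$-flat. The sequence does not change under smooth surjections
$X'\to X$ of finite type.
\end{proposition}

\begin{proof}
Let $T_0$ be the blow-up of the ideal $\Ann J$ of (F3). Given $T_n$, let $\sF_n$
be $\sF_{T_n}$ modulo its sections supported outside $U$, and let
$T_{n+1}\to T_n$ be the sequence of Proposition~\ref{P:resolve} for $\sF_n$.
This is functorial and invariant under $X'\to X$ by Lemma~\ref{L:ass}(c). Once
$\sF_n$ is flat, all further centers are empty. We show that this happens.

Let $N_n\subseteq T_n$ be the image of the non-flat locus of $\sF_n$, a
constructible set. Let $\sG$ be the pull-back of $\sF_n$ to $T_{n+1}$. As $U$ is
schematically dense, the surjection $\sG\to\sF_{n+1}$ is bijective wherever
$\sG$ is flat. Let $s\in N_{n+1}$. Then $\sG$ is not flat along the fiber over
$s$, and in particular $s$ maps to $N_n$. We claim that
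\begin{equation}\label{E:drop}
\sG\otimes\kappa(s)\to\sF_{n+1}\otimes\kappa(s)\quad\text{is not injective.}
\end{equation}

Take a chart $\beta\colon L\to M$ for $\sG$, on an \'etale neighborhood $(Q,q)$
of $\bar s$, that corresponds to the whole fiber $X_{\bar s}$. The flattening
ideal of this fiber is non-zero, hence invertible. After shrinking $Q$ we have
$I_\beta=(a)$ for a non-zero divisor $a$. The germs of $I_\beta$ over $U$ are
$(0)$ or $(1)$, so $a$ is a unit over $U$. Choose $g\in\ker\beta$ and $\lambda$
such that $\lambda(g)$ generates $I_\beta$ at $q$, and write $g=ag'$. Then
$\lambda(g')$ is a unit at $q$. So $\beta(g')$ is non-zero in
$M\otimes\kappa(q)=L\otimes\kappa(q)$. But $\beta(g')$ is killed by $a$, so it
vanishes in $\sF_{n+1}$. This proves \eqref{E:drop}.

The $N_n$ are compact Hausdorff in the constructible topology. If none is empty,
there is thus a compatible system of points $s_n\in N_n$. Put
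$K=\bigcup\kappa(s_n)$. By \eqref{E:drop}, the sheaves $\sF_n\otimes K$ form an
infinite chain of proper quotients on the noetherian scheme $X_K$. This is
impossible.
\end{proof}

Together with (F4), this gives the following.

\begin{corollary}\label{C:long}
Let $T\to P$ be a $U$-modification of noetherian schemes, with $U$ schematically
dense in $P$. There is a functorial sequence of blow-ups of $P$ whose
composition factors through $T$. Its centers lie over the locus where $T\to P$
is not an isomorphism.\qed
\end{corollary}

\subsection{Merging blow-ups}

\begin{proposition}\label{P:merge}
Let $P\to S$ be proper. Let $P_r\to\dots\to P_0=P$ be a sequence of blow-ups
whose centers avoid a schematically dense open subset $P^\circ\subseteq P$, and
let $Z\subseteq S$ be the union of the images of the centers. There are an ideal
$\fb\subseteq\sO_P$ and an open subset $W\subseteq S$ such that:
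\begin{enumerate}[\upshape(a)]
\item $V(\fb)$ lies over $Z$, and $S\sm W$ is a nowhere dense subset of $Z$;
\item over $W$, the morphism $\Bl_\fb P\to P$ factors through $P_r$;
\item $\fb$ commutes with flat base change on $S$, and does not change when
empty centers are inserted or deleted.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sE_i\subseteq\sO_{P_r}$ be the invertible ideal generated by the $i$th
center. For $w\in\mathbb Z_{>0}^r$ put $\sE^w=\prod\sE_i^{w_i}$, and let
$\fb_w\subseteq\sO_P$ be the ideal of the schematic image of $V(\sE^w)$. It is
trivial away from $Z$. Let $W_w\subseteq S$ be the largest open subset over which
$\Bl_{\fb_w}P\to P$ factors through $P_r$. Such a factorization exists exactly
when the schematic closure of $P^\circ$ in $\Bl_{\fb_w}P\times_PP_r$ maps
isomorphically to $\Bl_{\fb_w}P$. By (F2), $\fb_w$ and $W_w$ commute with flat
base change.

\emph{Step 1: $W_w=S$ for some $w$.} We first find $w$ and an ideal $\fa$,
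trivial on $P^\circ$, with $\Bl_\fa P=P_r$ and $\fa\sO_{P_r}=\sE^w$ (compare
\cite[Lem.~5.1.4]{RG}). By induction, let $\fa'\subseteq\sO_{P_1}$ be such an
ideal for $P_r\to P_1$. Let $\fe$ be the center of $\pi\colon P_1\to P$. For
$n\gg0$ we have $\pi_*(\fe^n\sO_{P_1})=\fe^n$, and the subsheaf
$\pi_*(\fe^n\fa')$ generates $\fe^n\fa'$. So we can take
$\fa=\fe\cdot\pi_*(\fe^n\fa')$.

Now $\fa\subseteq\fb_w$, and both generate $\sE^w$ on $P_r$. We get a morphism
$P_r\to B=\Bl_{\fb_w}P$, which is proper and dominant, hence surjective. Write
$\fa\sO_B=\mathfrak q\cdot\fb_w\sO_B$. The ideal $\mathfrak q$ becomes trivial on
$P_r$, so it is trivial. Thus $\fa\sO_B$ is invertible and $B$ maps to $P_r$.

\emph{Step 2: least exponents.} The lexicographic order is a well-ordering of
$\mathbb Z_{>0}^r$. For $s\in S$, let $w(s)$ be the least $w$ with $s\in W_w$.
Then $w(t)\leq w(s)$ for all $t$ near $s$, and in particular for all
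generizations $t$ of $s$. Let $W$ consist of $S\sm Z$ and of those $s\in Z$ such
that $w(t)=w(s)$ for every generization $t\in Z$ of $s$. It contains the generic
points of $Z$.

Let $s\in W\cap Z$. Choose an open neighborhood $O_s\subseteq W_{w(s)}$ that
meets only those irreducible components of $Z$ that contain $s$. Any
$t\in O_s\cap Z$ has a generization $\zeta\in Z$ in common with $s$. Hence
\[
w(s)=w(\zeta)\leq w(t)\leq w(s).
\]
So $w(\cdot)$ is constant on $O_s\cap Z$, and $W$ is open.

The ideals $\fb_{w(s)}$ over $O_s$ and the unit ideal over $S\sm Z$ agree on
overlaps. Indeed, if $O_s\cap O_{s'}$ meets $Z$ then $w(s)=w(s')$, and otherwise
both ideals are trivial there. They define a closed subscheme of $P\times_SW$.
Let $\fb$ be the ideal of its schematic closure in $P$. Then (a) and (b) hold.

\emph{Step 3: functoriality.} The function $w(\cdot)$ commutes with flat base
change because the $W_w$ do. So does $W$, because generizations lift along flat
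morphisms, and then so does $\fb$. If the $i$th center is empty, then $\fb_w$
does not depend on $w_i$. In that case $w(s)_i=1$, and the other entries of
$w(s)$ form the least vector for the sequence with that center deleted. This
proves (c).
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $p\colon T\to S$ be as in Proposition~\ref{P:long} and let $\sF_T\to\sG$ be
the flat quotient found there. Let $\ft\subseteq\sO_S$ be the ideal of functions
that kill the kernel $\mathcal K$ of this quotient. It is the kernel of the map
from $\sO_S$ to the direct image of $\mathcal{E}nd(\mathcal K)$. So it is
coherent, is trivial on $U$, and commutes with flat base change.

\emph{The first center.} Let $T\to P\to S$ be the Stein factorization. We claim
that $T\to P$ is an isomorphism near every $s\in S$ with $\dim\sO_{S,s}\leq1$.
We may assume $s\notin U$. Let $t$ be a point above $s$ and let $T'$ be a reduced
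irreducible component of $T$ through $t$. As $U$ is dense in $T$, the scheme $T'$
is birational to a component of $S$, and $t$ is not its generic point. The
dimension inequality \cite[5.6.5]{EGA} gives
\[
\operatorname{trdeg}\bigl(\kappa(t)/\kappa(s)\bigr)\leq
\dim\sO_{S,s}-\dim\sO_{T',t}\leq0.
\]
Thus $p$ is finite over a neighborhood of $s$, which proves the claim.

Apply Proposition~\ref{P:merge} to the sequence that Corollary~\ref{C:long}
attaches to $T\to P$. We obtain $\fb\subseteq\sO_P$ and $W$ such that $\Bl_\fb P$
maps to $T$ over $W$. By the claim, $S\sm W$ is nowhere dense in a closed subset
of $Z_1$ whose points all have codimension at least $2$ in $S$. So $S\sm W$ is
nowhere dense in $Z_1$, and its points have codimension at least $3$.

Let $\overline U=V(J)$ be the schematic closure of $U$ in $S$. Then
$\sO_{\overline U}\subseteq p_*\sO_T$ is a finite extension of algebras. Let
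$\fc$ be its conductor. The product $\fc\fb$ is an ideal of both algebras. Its
two Rees algebras agree in positive degrees, so
\[
\Bl_{\fc\fb}\overline U=\Bl_{\fc\fb}P.
\]
Let $\fb'\subseteq\sO_S$ be the inverse image of
$\fc\fb\subseteq\sO_{\overline U}$, and put
\[
\fa_1=\ft\cdot\Ann(J)\cdot\fb'.
\]
This ideal is trivial on $U$. By (F3), $U$ is schematically dense in
$S_1=\Bl_{\fa_1}S$, so $S_1$ maps to $\overline U$. By (F1) it maps to
$\Bl_{\fc\fb}\overline U=\Bl_{\fc\fb}P$ and then to $\Bl_\fb P$. Hence $S_1$ maps
to $T$ over $W$.

\emph{The other centers.} Suppose that $S_i$ is defined, with $i\geq1$. Let
$\Gamma_i$ be the schematic closure of $U$ in $T\times_SS_i$. Let
$S\sm Z_{i+1}$ be the largest open subset over which $\Gamma_i\to S_i$ is an
isomorphism, that is, over which $S_i$ maps to $T$. Let $\fa_{i+1}$ be the ideal
obtained by applying Proposition~\ref{P:merge} to $S_i\to S$ and to the sequence
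that Corollary~\ref{C:long} attaches to $\Gamma_i\to S_i$. Then $V(\fa_{i+1})$
lies over $Z_{i+1}$, and $Z_{i+2}$ is nowhere dense in $Z_{i+1}$. Since
$Z_2\subseteq S\sm W$, this proves (i) and (ii).

Over $S\sm Z_{i+1}$ we have a surjection $\sF_{S_i}\to\sG_{S_i}$ onto a flat
sheaf. Its kernel is killed by $\ft$, hence by $\fa_1$, so it is supported over
the first exceptional divisor. A flat sheaf has no non-zero sections supported
over a Cartier divisor. So $\sG_{S_i}$ is the strict transform, which proves
(iii). Part (iv) follows from (F2) and Propositions~\ref{P:long}
and~\ref{P:merge}(c).

\emph{Stacks.} If $S$ is a scheme and $X$ is a stack, replace $X$ by a smooth
presentation by an affine scheme. Any two such presentations are dominated by a
third, so by (iv) the result is independent of the choice. If $S$ is a stack,
then by (iv) the $\fa_i$ and $Z_i$ descend from a smooth presentation of $S$.
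All assertions can be checked on presentations.
\end{proof}

\section{Optimality}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{T:B}]
Let $S=\mathbb A^d_k$, let $L_j=V(x_1,\dots,x_j)$, and let $\zeta_j$ be the
generic point of $L_j$. For $X\to S$ as in the theorem, let
$\dots\to S_1\to S_0=S$ be the sequence given by the rule. Let
$\Gamma_i\subseteq S_i\times_SX$ be the closure of the graph of
$S_i\dashrightarrow X$. If $\Gamma_i\to S_i$ is finite over an open subset of
$S$, then so is $\Gamma_{i+1}\to S_{i+1}$. For the last $i$ it is an isomorphism
by (F4).

For $\zeta\in S$, let $r(X,\zeta)$ be the least $r$ such that $\Gamma_r\to S_r$
is finite over a neighborhood of $\zeta$. Let $\rho(X,\zeta)$ be the number of
indices $1\leq i\leq r(X,\zeta)$ such that $S_i\to S_{i-1}$ is an isomorphism
over no neighborhood of $\zeta$. If $r(X,\zeta)>0$, then it is one of these
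indices, by minimality. In particular,
$\rho(\Bl_{L_{d-e}}S,\zeta_{d-e})\geq1$, because $d-e\geq2$. The theorem follows
by applying the next claim $e$ times.

\medskip\noindent\emph{Claim. If $j<d$ and $\rho(X,\zeta_j)\geq1$, there is a
blow-up $X'\to X$ with center over $L_{j+1}$ such that
$\rho(X',\zeta_{j+1})>\rho(X,\zeta_j)$.}\medskip

Let $R=\sO_{L_j,\zeta_{j+1}}$. It is a discrete valuation ring with fraction
field $K=\kappa(\zeta_j)$. Put $r=r(X,\zeta_j)$. The morphism
$\Gamma_{r-1}\to S_{r-1}$ has a fiber of positive dimension over some closed
point $p$ of $(S_{r-1})_K$, and $\Gamma_r\to\Gamma_{r-1}$ is surjective. So there
is an integral projective curve $C\subseteq(\Gamma_r)_K$ that maps to $p$ and
onto a curve $D\subseteq X_K$. Let $\sL$ be the ideal of the exceptional divisor
of $S_r\to S_{r-1}$, and let $\delta=\deg_K(\sL|_C)$. Since $\sL$ is relatively
ample and $C\to(S_r)_K$ is finite, $\delta>0$.

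Let $\overline D$ be the closure of $D$ in $X_R$. Choose $\delta+1$ closed points
of its special fiber, and let $X'$ be the blow-up of $X$ in their reduced
closure. The closure $\overline D{}'$ of $D$ in $X'_R$ is the blow-up of the
surface $\overline D$ in these points. Its special fiber thus contains more than
$\delta$ irreducible curves.

Let $S'_i$ and $\Gamma'_i$ be attached to $X'$. Over $S\sm L_{j+1}$ we have
$X'=X$, so there the two sequences agree up to empty centers. Let
$S'_t\to S'_{t-1}$ be the blow-up that corresponds to $S_r\to S_{r-1}$, and let
$\sL'$ be the ideal of its exceptional divisor. Then $C\subseteq(\Gamma'_t)_K$ and
$\sL'|_C=\sL|_C$. Let $\overline C$ be the closure of $C$ in $(\Gamma'_t)_R$. It is
flat and projective over $R$.

Suppose that $\Gamma'_t\to S'_t$ is finite over a neighborhood of $\zeta_{j+1}$.
Then $\overline C$ is finite over $(S'_t)_R$. Its image in $(S'_{t-1})_R$ is the
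closure of $p$, which is finite over $R$. Hence $\sL'$ is ample on $\overline C$.
By flatness, it has degree $\delta$ on the special fiber. That fiber therefore
contains at most $\delta$ irreducible curves. This is absurd, because
$\overline C$ maps onto $\overline D{}'$.

It follows that $r(X',\zeta_{j+1})>t$. The blow-ups counted by $\rho(X,\zeta_j)$
correspond to indices at most $t$ in the sequence of $X'$. They are counted by
$\rho(X',\zeta_{j+1})$, since every neighborhood of $\zeta_{j+1}$ contains
$\zeta_j$. So is the index $r(X',\zeta_{j+1})$. This proves the claim.
\end{proof}

\subsection{Limits of functoriality}

\begin{example}\label{E:limits}
Let $S$ be the spectrum of one of the rings
\[
k[x,y,z]\qquad\text{or}\qquad k[x,z,y,y/z,y/z^2,\dots].
\]
Let $X$ be the blow-up of the open subset $D(z)\subseteq S$ in $(x,y)$. Then
$X\to S$ is of finite presentation, and flat over the quasi-compact open subset
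$D(x)$. Define $\varphi\colon S\to S$ by $(x,y,z)\mapsto(x,yz,z)$. It is
birational in the first case and an automorphism in the second. In both cases
$\varphi^*X\cong X$ over $S$. So $\varphi$ would lift to any flatification that is
functorial for $\varphi$. We show that $\varphi$ lifts to no proper birational
$\widetilde S\to S$, with $\widetilde S$ integral, that flatifies $X$.

By (F4), $\widetilde S$ maps to $X$ over $D(z)$. This map is an isomorphism over
the generic point of the exceptional divisor of $X$. Let $E$ be the
normalization of the closure of that point in $\widetilde S$. It is a surface,
proper over $\Spec k[z]$, with function field $k(z,u)$ where $u=y/x$. A lift of
$\varphi$ induces a proper birational morphism $E\to E$ with $u\mapsto zu$.

Let $\mathcal V$ be the finite non-empty set of valuations defined by the
components of the fiber of $E$ over $z=0$. Taking strict transforms of these
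components shows that each $v\in\mathcal V$ equals $v'\circ\varphi^*$ for some
$v'\in\mathcal V$. Then
\[
v(u)/v(z)=v'(u)/v'(z)+1.
\]
This is a contradiction when $v$ minimizes $v(u)/v(z)$.
\end{example}

\section{\'Etalification over singular bases}

The \emph{Kummer blow-up} $\Bl_{\fa,n}S$ is the $n$th root stack of the
exceptional divisor of $\Bl_\fa S$. Let $X\to S$ be a morphism with
$\fa\sO_X=\sL^n$ for an invertible ideal $\sL$. Then $\sL$ defines a lift
$X\to\Bl_{\fa,n}S$. At a geometric point, the relative stabilizer of the lift is
the subgroup of the relative stabilizer of $X\to S$ that acts trivially on the
fiber of $\sL$.

A \emph{stacky $U$-modification} is a proper morphism with finite diagonal that
is an isomorphism over $U$. We call it \emph{tame} if its relative stabilizers
are \'etale of order prime to the residue characteristic. This is automatic over
$\QQ$.

\begin{theorem}\label{T:cofinal}
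Let $X\to S$ be a tame stacky $U$-modification of a noetherian stack. There is a
sequence of ordinary $U$-admissible blow-ups $X'\to X$ such that $X'\to S$ is a
sequence of $U$-admissible Kummer blow-ups, and $U$ is schematically dense in
$X'$. Both sequences are functorial, with $U$ regarded as part of the data.
\end{theorem}

\begin{proof}
Whenever we blow up $S$, we blow up $X$ in the inverse image of the center. By
(F3) we may assume that $U$ is schematically dense in $S$ and in $X$. We use two
operations.

\emph{Operation (A).} Let $X_\cs\to S$ be the relative coarse space, a
$U$-modification. Flatify it by Theorem~\ref{T:main}, obtaining $S'\to S$, and
let $X'$ be the strict transform of $X$. By tameness, coarse spaces commute with
base change and preserve closed immersions \cite[\S3]{AOV}. So the coarse space
of $X'\to S'$ is the schematic closure of $U$ in $X_\cs\times_SS'$, which is
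$S'$ by (F4). Thus (A) achieves $X_\cs=S$. Its centers are empty if this already
holds.

\emph{Operation (B$_n$).} Suppose that $X_\cs=S$ and that all relative
stabilizers of $f\colon X\to S$ have order at most $n$, where $n\geq2$. Let
$\sI\subseteq\sO_X$ be the $(n-1)$st Fitting ideal of the finite $\sO_X$-algebra
of the inertia $I_{X/S}$. Put
\[
\fa=f_*(\sI^n)\subseteq\sO_S,\qquad X'=\Bl_\sI X,\qquad S'=\Bl_{\fa,n}S,
\qquad\sL=\sI\sO_{X'}.
\]
We claim that $\fa\sO_{X'}=\sL^n$, and that all relative stabilizers of the
resulting tame stacky $U$-modification $X'\to S'$ have order less than $n$.

The construction commutes with flat base change. So we may assume that
$S=\Spec A$ is strictly local, and need only consider points above its closed
point. Then $X=[\Spec B/G]$ with $A=B^G$, where $G$ is the stabilizer of the
closed point \cite[Lem.~2.2.3 and its proof]{AV}. The algebra of the inertia is
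$\prod_{g\in G}B/I_g$, where $I_g$ is generated by the elements $gb-b$. If
$|G|<n$, then $\sI$ is trivial and there is nothing to prove. If $|G|=n$, then
$\sI$ corresponds to $I=\sum_gI_g$.

Let $p$ be a geometric point of $\Bl_I\Spec B$ above the closed point. The
residue field of $A$ is infinite, so some $b\in I$ generates $\sL$ at all points
of the orbit $Gp$. Then $\prod_ggb\in(I^n)^G=\fa$ generates $\sL^n$ at $p$. This
proves the first claim.

If the relative stabilizer of $X'\to S'$ at $p$ were $G$, then the non-zero
$B$-linear map $\theta\colon I\to\sL\otimes\kappa(p)$ would be $G$-invariant. But
for each generator $gb-b$ of $I$ we would then have
\[
n\,\theta(gb-b)=\theta\Bigl(\sum_{h\in G}h(gb-b)\Bigr)=0.
\]
Since $n$ is invertible, this is a contradiction. The second claim follows.

Now let $N$ bound the orders of the stabilizers. Perform
\[
\text{(A), (B$_N$), (A), (B$_{N-1}$), \dots, (B$_2$), (A).}
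\]
At the end, $X\to S$ is representable and $X_\cs=S$, so $X=S$. If no stabilizer
has order $n$, then (B$_n$) and the following (A) have empty centers. Hence the
sequences do not depend on $N$, and they are functorial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}]
In the first two steps we construct a stacky $U$-modification $T\to S$, a proper
\'etale morphism $V\to T$ with finite diagonal, and an $S$-morphism $V\to X$ that
is an isomorphism over $U$. All constructions below commute with flat base
change.

\emph{Step 1: the coarse space.} Over $U$, the relative coarse space $X_\cs$ is
finite \'etale and $X\to X_\cs$ is an \'etale gerbe. Let $U_m\subseteq U$ be the
locus where $X_\cs$ has degree $m$. The $m$-tuples of distinct points of $X_\cs$
form a torsor over $U_m$ under the symmetric group $\mathfrak S_m$. Let $P_m$ be
the schematic closure of this torsor in the $m$-fold fiber product of $X_\cs$
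over $S$. Put
\[
T_1=\coprod_m[P_m/\mathfrak S_m],\qquad
Y=\coprod_m[(P_m\times\{1,\dots,m\})/\mathfrak S_m].
\]
Then $T_1\to S$ is a stacky $U$-modification and $Y\to T_1$ is finite \'etale. The
rule $(x_1,\dots,x_m;i)\mapsto x_i$ defines a morphism $Y\to X_\cs$ that is an
isomorphism over $U$.

\emph{Step 2: the generic stabilizers.} Let $X_1$ be the schematic closure of
$X_U$ in $X\times_{X_\cs}Y$. Its inertia $I_{X_1/Y}\to X_1$ is finite and
unramified, and \'etale over $U$. Flatify it by Theorem~\ref{T:main}. We obtain
$X_2\to X_1$ and a strict transform $H$ that is finite \'etale over $X_2$. As $U$
is schematically dense in $H$ and in $H\times_{X_2}H$, the substack $H$ lies in the
closed subgroup $I_{X_2/Y}\subseteq I_{X_1/Y}\times_{X_1}X_2$ and is a subgroup of
it.

Rigidification along $H$ \cite[App.~A]{AOV} gives a factorization
$X_2\to R\to Y$. The first map is a proper \'etale gerbe. The second is a stacky
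$U$-modification, because $H$ is the whole inertia over $U$. Let $T\to T_1$ be the
Weil restriction of $R\to Y$ along $Y\to T_1$. Locally on $T_1$ it is a finite
product of stacky $U$-modifications, so it is one itself. The tautological map
$Y\times_{T_1}T\to R$ lets us define
\[
V=X_2\times_R(Y\times_{T_1}T).
\]
This has the required properties.

\emph{Step 3: Kummer blow-ups.} By Theorem~\ref{T:cofinal}, there is a sequence
of $U$-admissible Kummer blow-ups $S'\to S$ that factors through $T$, with $U$
schematically dense in $S'$. Put $V'=V\times_TS'$, which is \'etale over $S'$. Let
$X'\to X$ be the sequence of Kummer blow-ups in the inverse images of the same
centers, with the same exponents. On $V'$ these centers are the corresponding
powers of invertible ideals. So $V'\to X$ lifts to $V'\to X'$, which is a stacky
$U$-modification.

By Theorem~\ref{T:cofinal} again, there are ordinary blow-ups $V''\to V'$ such
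that $V''\to X'$ is a sequence of Kummer blow-ups. Finally, flatify $V''\to S'$ by
Theorem~\ref{T:main}. Let $\widetilde S\to S'$ be the resulting sequence and let
$\widetilde X$ be the strict transform of $V''$. Then $\widetilde S\to S$ and
$\widetilde X\to X$ are sequences of $U$-admissible Kummer blow-ups. The
$U$-modification
\[
\widetilde X\to V'\times_{S'}\widetilde S
\]
has source flat over $\widetilde S$ and target \'etale over $\widetilde S$. It is
therefore flat, and so an isomorphism by (F4). Hence
$\widetilde X\to\widetilde S$ is \'etale.
\end{proof}

\section{Applications}

\subsection{Modifications and rational maps}

\begin{corollary}\label{C:dominate}
Let $S$ be a noetherian scheme of dimension $d\geq2$ and let $U\subseteq S$ be a
schematically dense open subset. Let $Y\to S$ be a proper morphism of schemes with
a section over $U$. There is a functorial sequence of at most $d-1$
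$U$-admissible blow-ups $\widetilde S\to S$ such that the section extends to
$\widetilde S\to Y$. In particular, every $U$-modification of $S$ by a scheme is
dominated by such a sequence.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T:A} and (F4) to the schematic closure of the section.
\end{proof}

By Theorem~\ref{T:B}, the number $d-1$ cannot be lowered.

\subsection{Reduced fibers}

\begin{theorem}\label{T:reduced}
Let $f\colon X\to S$ be a proper morphism of noetherian $\QQ$-schemes. Let $U$ be
the largest open subset of $S$ over which $f$ is flat with geometrically reduced
fibers. There are a functorial sequence of $U$-admissible Kummer blow-ups
$\widetilde S\to S$ and a finite $U$-modification
$\widetilde X\to X\times_S\widetilde S$, commuting with flat base change, such that
$\widetilde X\to\widetilde S$ is flat with geometrically reduced fibers.
\end{theorem}

\begin{proof}
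Let $\mathcal B$ be the stack of branchvarieties of $X/S$, introduced in
\cite{AK}. Its objects over $S'$ are the finite morphisms $Z\to X\times_SS'$ with
$Z\to S'$ flat and finitely presented with geometrically reduced fibers. It is an
algebraic stack, locally of finite presentation over $S$ with finite diagonal
\cite[Thm.~1.2, \S3.2]{Lie}, but it need not be quasi-compact. (The base is
excellent in \cite{Lie}. This suffices, since locally $f$ is defined over a
finitely generated $\QQ$-algebra.)

By the flatness of $Z$ and Nakayama's lemma, it is an open condition on $S'$ that
$Z\to X\times_SS'$ be an isomorphism. Hence $X_U$ defines an open immersion
$U\to\mathcal B$. Let $T$ be its schematic closure. It commutes with flat base
change.

We check that $T\to S$ is proper. Let $S_\alpha$ be a reduced irreducible
component of $S$ that meets $U$. By the reduced fiber theorem
\cite[Thm.~2.1$'$]{BLR}, in the form of \cite[Thm.~3.5.5]{Tem10}, there are an
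alteration $S'_\alpha\to S_\alpha$ and a morphism $S'_\alpha\to\mathcal B$ whose
generic fiber is that of $X$. As $\mathcal B\to S$ is separated, the image of
$S'_\alpha$ is closed. It is thus the closure in $\mathcal B$ of the generic point
of $S_\alpha\cap U$. These finitely many images cover $T$, so $T\to S$ is
quasi-compact and universally closed.

Thus $T\to S$ is a stacky $U$-modification. Theorem~\ref{T:cofinal} gives
$\widetilde S\to T$, and we let $\widetilde X$ be the pull-back of the universal
family.
\end{proof}

\end{document}
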